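# Stable Particles above the Decay Threshold: Embedded Mass Shells in Two-Dimensional Quantum Field Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** A particle heavier than two lighter ones is expected to decay unless a conservation law forbids it. We prove that destructive interference can make such a particle exactly stable in an interacting quantum field theory satisfying the Wightman axioms. The models are weakly coupled massive sine-Gordon theories in two dimensions, with one light and two heavy fields and no cutoffs. The interaction need not have any symmetry. If both heavy fields couple to pairs of light particles, then at exactly one value of a tuning parameter in a given range, the Källén–Lehmann measure has an atom inside its two-particle continuum. At the other values, both heavy particles are resonances. For a single heavy field, we prove that the propagator has a second-sheet pole whose width obeys the golden rule. The main estimate is an exponential bound on the Bethe–Salpeter kernel, obtained from a Mayer expansion with a complex deformation of the covariance.

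## 1. Introduction

In relativistic quantum field theory, a stable particle is an eigenvalue of the mass operator. If the lightest particle has mass $m_*$, a continuum begins at $2m_*$, and any heavier eigenvalue is a bound state in the continuum. Scattering theory for such embedded mass shells was developed by Herbst [10], Dybalski [4] and Duell [3]. The familiar examples are protected by a conserved charge, by decoupling into independent theories, or by integrability [19]. An unprotected particle is expected to become a pole of the propagator on the second sheet, as proposed by Peierls and verified by Lévy in the Lee model [13].

The rigorous study of particle spectra in interacting models goes back to Glimm, Jaffe and Spencer [9]. For weakly coupled even $P(\phi)_2$ theories, Spencer [16] proved decay of the Bethe–Salpeter kernel. Spencer and Zirilli [17] and Dimock and Eckmann [2] used it to analyze bound states and two-particle scattering, and Koch [11] treated non-even polynomials. The massive sine-Gordon model was constructed by Fröhlich and Seiler [6], and Brydges and Kennedy [1] proved convergence of its Mayer series by a differential inequality. Resonances can also be prescribed in the factorizing S-matrices from which Lechner [12] builds integrable models.

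These results leave two questions open. Does an elementary particle placed above the threshold really become a resonance, and must it do so? To our knowledge, neither has been answered in a constructed Lagrangian theory.

In quantum mechanics, Friedrich and Wintgen [5] found that two levels decaying into one channel can interfere so that one width vanishes. Rigorous versions exist for systems of one-dimensional Schrödinger equations [18] and for cavities with a thin opening [20]. In a field theory the particle number is not conserved, so the reduction to one channel must itself be proved nonperturbatively.

We carry out this reduction for multicomponent massive sine-Gordon theories. On any compact part of the two-particle region, the inverse propagator is a real symmetric matrix plus a term of rank one. This answers both questions. Theorem 5.2 constructs an unstable particle. Theorem 5.3, the main result, constructs a stable particle above the threshold for every interaction in our class.

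Section 2 defines the model, and Section 3 develops the Mayer expansion. Section 4 reduces the spectral problem to a finite matrix. The two theorems are proved in Section 5. Section 6 gives an explicit example, and Section 7 discusses the scope of the results.

## 2. The model and the hypotheses

Write $x=(x^0,x^1)\in\mathbb R^2$. The free covariance of mass $\mu$ is
$$
C_\mu(x)=\frac{\mathrm K_0(\mu|x|)}{2\pi}=\int_{\mathbb R}e^{ipx^1-\omega|x^0|}\frac{dp}{4\pi\omega},\qquad \omega=\sqrt{p^2+\mu^2}. \tag{2.1}
$$
The field $\Phi=(\Phi_0,\dots,\Phi_N)$ has mass matrix $\mathbf M=\operatorname{diag}(m,M,\dots,M)$ and free covariance $C=\operatorname{diag}(C_m,C_M,\dots,C_M)$. The interaction is $\lambda\,{:}V(\Phi){:}$. We assume the following throughout.

- **A.1.** $0<2m<M<3m$.
- **A.2.** $V(\Phi)=\sum_{q\in Q}V_qe^{iq\cdot\Phi}$ is real-valued, $Q=-Q\subset\mathbb R^{N+1}$ is finite, and $\beta^2:=\max_Q|q|^2<2\pi$.
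- **A.3.** $g_j:=\partial_0^2\partial_jV(0)\ne0$ for $j=1,\dots,N$.

Condition A.3 says that each heavy field can decay into two light particles at first order. We also set $B_{jk}=\partial_j\partial_kV(0)$ for $1\le j,k\le N$.

Put $z_q=-\lambda V_q$ and $|z|=\sum_q|z_q|$. We allow complex $z$ in the estimates, and call $z$ *physical* if $z_{-q}=\overline{z_q}$. For $\tau>0$, let $\mu_\tau$ be the centered Gaussian measure with covariance $C^\tau(x)=C(|x^0|+\tau,x^1)$. For physical $z$ and a centered square $\Lambda$, define the probability measure
$$
d\nu_{\tau,\Lambda}\propto\exp\Big(\sum_qz_q\int_\Lambda e^{q\cdot C^\tau(0)q/2}\,e^{iq\cdot\Phi(x)}dx\Big)\,d\mu_\tau .
$$
Proposition 3.2 shows that the limit $\tau\to0$, $\Lambda\uparrow\mathbb R^2$ defines a Wightman theory. Its truncated two-point function $S(x)$ has the Källén–Lehmann representation
$$
\hat S(E):=\int e^{Ex^0}S(x)\,dx=\int_0^\infty\frac{d\rho(s)}{s-E^2},\qquad E\in i\mathbb R, \tag{2.2}
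$$
where $\rho$ is a positive semidefinite matrix measure. The right side is holomorphic for $\operatorname{Im}E>0$.

An atom of $\rho$ at $E^2$ means that the fields create from the vacuum an eigenvector of the mass operator with eigenvalue $E$. This is a *stable particle*. A *resonance* is a pole with $\operatorname{Im}E<0$ of the continuation of $\hat S$ through the continuum.

Fix a compact interval $J\subset(2m,3m)$ with $M$ in its interior, and let $J^2=\{E^2:E\in J\}$. Choose $b<b_1<m$ with $J\subset(2m,3b)$, and set
$$
\varepsilon=\tfrac12(b_1-b),\qquad w(\xi)=e^{b|\xi^0|/2+\varepsilon|\xi^1|}.
$$
Then $b^2+\varepsilon^2<m^2$ and $w(\xi+\eta)\le w(\xi)w(\eta)$. Constants $c$, and the required smallness of $|z|$, depend only on $m,M,Q,J,b,b_1$.

## 3. The Mayer expansion

### 3.1. A tree bound for deformed covariances

For $\tau\ge0$ and complex $a$ with $0\le\operatorname{Re}a\le b_1$, let
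$$
C^{a,\tau}(x)=e^{a|x^0|+\tau\operatorname{Re}a}\,C(|x^0|+\tau,x^1).
$$
Given distinct points $x_i$ and charges $q_i\in Q$ indexed by a finite set $I$, put
$$
u_{ij}=q_i\cdot C^{a,\tau}(x_i-x_j)q_j,\qquad \psi_I=\sum_G\prod_{ij\in G}(e^{-u_{ij}}-1),
$$
where $G$ runs over the connected simple graphs on $I$. The next proof follows the method of [1]. The additional point is that the bound does not depend on $\operatorname{Im}a$.

**Lemma 3.1.** *There is an even function $F\in L^1(\mathbb R^2)$, independent of $a$ and $\tau$, such that*
$$
|\psi_I|\le\sum_{\text{trees }T\text{ on }I}\ \prod_{ij\in T}F(x_i-x_j).
$$

*Proof.* By continuity we may assume $\tau>0$. Let $\dot C^\sigma=-\partial_\sigma C^{a,\sigma}$. By (2.1), its diagonal entries are
$$
e^{i|x^0|\operatorname{Im}a}\int e^{ipx^1}(\omega-\operatorname{Re}a)\,e^{-(\omega-\operatorname{Re}a)(|x^0|+\sigma)}\frac{dp}{4\pi\omega}.
$$
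The integral is a real positive definite function of $x$, and so is $\cos(x^0\operatorname{Im}a)$. Hence $\operatorname{Re}\dot C^\sigma$ is positive definite. With $\dot u_{ij}=q_i\cdot\dot C^\sigma(x_i-x_j)q_j$, this gives
$$
\operatorname{Re}\sum_{i<j}\dot u_{ij}\ge-\frac12\sum_i\dot u_{ii}=\sum_ih_i'(\sigma),\qquad h_i(\sigma):=\tfrac12q_i\cdot C^{a,\sigma}(0)q_i. \tag{3.1}
$$

Let $\gamma=(m-b_1)/4$ and $r=|(|x^0|+\sigma,x^1)|\ge\max(|x|,\sigma)$. The standard bounds on $\mathrm K_0$ and $\mathrm K_1$ give $|\dot C^\sigma(x)|\le cr^{-1}e^{-2\gamma r}$. They also give
$$
|\dot u_{ij}|\le e^{-\gamma\sigma}f(x_i-x_j),\qquad 1\le e^{h_i(\sigma)}\le\theta(\sigma),
$$
with $f(x)=c|x|^{-1}e^{-\gamma|x|}$ and $\theta(\sigma)=c\max(1,\sigma^{-\beta^2/4\pi})$. Since $\beta^2<2\pi$, the function
$$
\Theta(\sigma)=\int_0^\sigma e^{-\gamma t}\theta(t)^2dt
$$
is finite and bounded.

For $\sigma\ge\tau$, define $\psi_I(\sigma)$ by replacing $u_{ij}$ with $\int_\tau^\sigma\dot u_{ij}$. Then $\psi_I(\infty)=\psi_I$, and $\psi_I(\tau)=0$ if $|I|\ge2$. Differentiating the graph sum gives
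$$
\psi_I'=-\sum_{i<j}\dot u_{ij}\,\psi_I-\frac12\sum_{\emptyset\ne H\subsetneq I}\ \sum_{i\in H,\,j\in I\setminus H}\dot u_{ij}\,\psi_H\psi_{I\setminus H}.
$$
Put $\Psi_I=|\psi_I|\exp\sum_{i\in I}h_i$. For $|I|\ge2$, Duhamel's formula and (3.1) yield
$$
\Psi_I(\sigma)\le\frac12\int_\tau^\sigma e^{-\gamma t}\sum_H\sum_{i\in H,\,j\in I\setminus H}f(x_i-x_j)\,\Psi_H(t)\Psi_{I\setminus H}(t)\,dt. \tag{3.2}
$$

Let $T_I$ be the tree sum formed with $f$. We claim that $\Psi_I\le\theta\,\Theta^{|I|-1}T_I$. This holds for $|I|=1$. A tree can be split at any of its $|I|-1$ edges, so by induction (3.2) is at most
$$
(|I|-1)\,T_I\int_0^\sigma\Theta'\,\Theta^{|I|-2}dt=\Theta(\sigma)^{|I|-1}T_I .
$$
This proves the claim, without the factor $\theta$ when $|I|\ge2$. Take $F=\Theta(\infty)f$. ∎

### 3.2. The Wightman theory

We use the Osterwalder–Schrader reconstruction theorem [14] in the form of [8, §6.1 and Ch. 19], where a finite number of components causes no change. A probability measure gives a Wightman theory with a unique vacuum if it is Euclidean invariant, reflection positive and ergodic under time translations, has a locally integrable two-point function, and has an entire generating functional bounded by $\exp c(\|f\|_1+\|f\|_2^2)$.

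**Proposition 3.2.** *For small physical $z$, the generating functionals of $\nu_{\tau,\Lambda}$ converge to that of a measure $\nu$ with these properties.*

*Proof.* For a real test function $f$, Gaussian integration and the exponential formula give
$$
\log\int e^{\Phi(f)}d\nu_{\tau,\Lambda}=\tfrac12(f,C^\tau*f)+\sum_{n\ge1}\sum_{q_1,\dots,q_n}\frac{\prod_j z_{q_j}}{n!}\int_{\Lambda^n}\psi_{\{1,\dots,n\}}\Big(\prod_je^{iq_j\cdot(C^\tau*f)(x_j)}-1\Big)dx, \tag{3.3}
$$
with $a=0$. The last bracket is at most $c\sum_j(C_m*|f|)(x_j)$ in modulus. By Lemma 3.1 and Cayley's count of $n^{n-2}$ trees, (3.3) is bounded by $c(\|f\|_1+\|f\|_2^2)$. By dominated convergence, it tends to the same expression with $\tau=0$ and $\Lambda=\mathbb R^2$.

For complex $f$, the modulus of $\int e^{\Phi(f)}d\nu_{\tau,\Lambda}$ is at most its value at $\operatorname{Re}f$. The theorems of Vitali and Minlos therefore produce $\nu$, with the required bound.

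The limit of (3.3) is Euclidean invariant. By (2.1), $C^\tau$ is a positive superposition of Ornstein–Uhlenbeck covariances in $x^0$. Thus $\nu_{\tau,\Lambda}$ is reflection positive, and so is $\nu$. If $f=f_1+f_2$ and $f_2$ is translated to infinity, dominated convergence shows that the limit of (3.3) tends to the sum of its values at $f_1$ and $f_2$. Hence $\nu$ is mixing. Finally, differentiating twice in $f$ gives
$$
S=C+C*T*C \tag{3.4}
$$
with a finite matrix measure $T$, so $S$ is integrable. ∎

### 3.3. Feynman graphs

From now on $\tau=0$. A *graph* has vertices $1,\dots,n$, any number of lines joining distinct vertices, and at most four numbered legs attached to vertices. Lines and legs carry a species $\alpha\in\{0,\dots,N\}$. Let $l_{ij\alpha}$ count the lines of species $\alpha$ between $i$ and $j$. Let the multi-index $d_i$ count, by species, the line ends and legs at $i$. The weight of the graph is
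$$
W^a_G(x)=\prod_iZ(d_i)\prod_{i<j}\prod_\alpha\frac{C^{a,0}_{\alpha\alpha}(x_i-x_j)^{l_{ij\alpha}}}{l_{ij\alpha}!},\qquad Z(d)=\sum_qz_q(iq)^d=-\lambda\,\partial^dV(0).
$$
For fixed $n$ and distinct points, $\sum_G|W_G^a(x)|<\infty$.

The *densities* of a class $\mathcal G$ of graphs are the sums of $W^a_G(x)$ over $G\in\mathcal G$, with $n$ and the attachments and species of the legs held fixed. Define
$$
\|\mathcal G\|_n=\sum_{k\le n}\frac1{k!}\sum_{\text{leg data}}\int|\text{density with }k\text{ vertices}|\,dx_2\cdots dx_k,\qquad \|\mathcal G\|=\sup_n\|\mathcal G\|_n .
$$
Note that absolute values are taken only after summing over graphs. The *kernel* of $\mathcal G$ is obtained at $a=0$ by pushing the densities forward to the relative positions of the legs and summing with the factors $1/k!$. It is a tensor-valued measure.

Expanding $e^{-u_{ij}}$ shows that the densities of the class of connected graphs are
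$$
\sum_{q_1,\dots,q_n}\prod_jz_{q_j}\prod_{\text{legs}}(iq_{j(\text{leg})})_{\alpha(\text{leg})}\;\psi_{\{1,\dots,n\}} .
$$
By Lemma 3.1, this class has norm at most $c|z|$, uniformly in $a$. With two legs its kernel is $T$, so (3.4) also defines $S$ for complex $z$.

## 4. Reduction to a finite matrix

### 4.1. Irreducible kernels

Let $\mathcal C^{ij}$ be the class of connected graphs with $i$ left legs and $j$ right legs, where $i,j\in\{1,2\}$. Join the left legs to a new source vertex and the right legs to a new sink vertex. Give capacity 1 to each line and to each leg of a pair, and capacity 2 to a single leg.

A *cut* is a set $A$ of vertices containing the source but not the sink. Its capacity $\operatorname{cap}A$ is that of the edges with exactly one end in $A$. A cut is *trivial* if it contains none or all of the original vertices. Define two subclasses of $\mathcal C^{ij}$:

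- $\mathcal B^{ij}$: every cut has capacity at least 2. Equivalently, no single line separates the left legs from the right legs.
- $\mathcal K^{ij}$: every nontrivial cut has capacity at least 3.

A *dressed line* is either a line, or a graph of $\mathcal C^{11}$ with a line attached to each leg. Dressed lines sum to $S$. The next lemma states the Dyson and Bethe–Salpeter equations at the level of densities.

**Lemma 4.1.** *The following identities hold, where products denote gluing and $R$ is one half of a pair of dressed lines:*
$$
\mathcal C^{ij}=\mathcal B^{ij}+\mathcal B^{i1}\,C\,\mathcal C^{1j}, \tag{4.1}
$$
$$
\mathcal B^{ij}=\mathcal D_i\Big(\mathcal K^{ij}+\sum_{r\ge0}\mathcal K^{i2}R\,(\mathcal K^{22}R)^r\,\mathcal K^{2j}\Big)\mathcal D_j' . \tag{4.2}
$$
*Here $\mathcal D_1=\mathcal D_1'=1$, $\mathcal D_2=(1+\mathcal C^{11}C)^{\otimes2}$ and $\mathcal D_2'=(1+C\,\mathcal C^{11})^{\otimes2}$.*

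*Proof.* For (4.1), split the graph at the first separating line.

For (4.2), take a graph in $\mathcal B^{ij}$ and call a cut *tight* if its capacity is 2. Capacity is submodular, so tight cuts are closed under union and intersection (cf. [15]). Choose a maximal chain of tight cuts, and call the differences $H=A'\setminus A$ of consecutive members *blocks*. No tight cut $A''$ splits a block, since otherwise $(A''\cap A')\cup A$ would extend the chain. Hence the blocks do not depend on the chain.

Each block is connected. Indeed, a splitting $H=H_1\sqcup H_2$ with no line between the parts would give $\operatorname{cap}(A\cup H_1)+\operatorname{cap}(A\cup H_2)=4$, making both cuts tight.

The edges from $A$ to the complement of $A'$ have total capacity 0 or 1, since capacity 2 would isolate $H$. In the first case, maximality says exactly that $H$, with its incoming and outgoing edges as legs, belongs to a class $\mathcal K$. In the second case, it says that $H$ belongs to $\mathcal B^{11}$ and is inserted on one of two parallel strands. At least one block is of the first kind, because the graph is connected. By (4.1), the insertions form the dressed lines and the factors $\mathcal D_i,\mathcal D_j'$.

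A flow of value 2 saturates every tight cut, so it orients the edges between blocks independently of the chain. The decomposition is therefore unique up to the order of the two strands in each link. Conversely, a graph glued as in (4.2) carries a flow of value 2, and its evident chain of tight cuts is maximal.

Two distinct strands have two orderings. Two identical parallel lines have one ordering and carry the weight $1/2!$. In both cases the correct factor is the $\frac12$ in $R$. ∎

**Lemma 4.2.** *For small $|z|$, we have $\|\mathcal B^{ij}\|+\|\mathcal K^{ij}\|\le c|z|$, uniformly in $a$.*

*Proof.* We have $\|C^{a,0}\|_1+\|C^{a,0}\|_2\le c$. Writing norms without superscripts for the maximum over $i,j$, (4.1) gives
$$
\|\mathcal B\|_n\le c|z|+c|z|\,\|\mathcal B\|_{n-1},
$$
and so $\|\mathcal B\|\le c|z|$.

Take absolute values of the densities of a dressed line and integrate over its internal vertices. By Young's inequality, the resulting function of the endpoints has $L^2$ norm at most $c$. By Cauchy–Schwarz, integrating a link $R$ over the relative translation of the two pieces it joins then costs a factor $c$. Every term of (4.2) other than $\mathcal K^{ij}$ itself involves only pieces with fewer vertices. Hence
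$$
\|\mathcal K\|_n\le c|z|+c|z|\,\|\mathcal K\|_{n-1}+\sum_{r\ge2}\big(c\,\|\mathcal K\|_{n-1}\big)^r .
$$
Induction from $\|\mathcal K\|_0=0$ gives $\|\mathcal K\|_n\le2c|z|$ for small $|z|$. ∎

Let $\Sigma$ and $K^{ij}$ be the kernels of $\mathcal B^{11}$ and $\mathcal K^{ij}$. Write the positions of the left legs as $X\pm\xi/2$ and those of the right legs as $Y\pm\eta/2$. For a single leg, $\xi=0$ or $\eta=0$.

Spencer [16] obtained decay from analytic dependence on parameters that decouple time slices. Here the single parameter $a$ plays that role.

**Theorem 4.3.** *For small $|z|$,*
$$
\int e^{2b|X^0-Y^0|}\,d|\Sigma|+\int e^{3b|X^0-Y^0|}w(\xi)w(\eta)\,d|K^{ij}|\le c|z| .
$$
*In these norms the kernels are holomorphic in $z$ and equal their one-vertex terms up to $O(|z|^2)$.*

*Proof.* Let $L_G(x)$ be the sum of $|x_i^0-x_j^0|$ over the lines of $G$, so that $W_G^a=e^{aL_G}W_G^0$.

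Suppose $G\in\mathcal K^{ij}$. Let $t$ lie between the earliest and latest vertex times, without being a vertex time. Let $n(t)$ count the lines crossing time $t$. Let $l(t)$ and $r(t)$ be the capacities of the left and right legs attached before $t$. The two cuts formed by the earlier vertices and by the later vertices give
$$
n+(2-l)+r\ge3,\qquad n+l+(2-r)\ge3 .
$$
Hence $n\ge1+|l-r|$. We have $\int(l-r)\,dt=2(Y^0-X^0)$, and the vertex times span at least $|X^0-Y^0|+\frac12(|\xi^0|+|\eta^0|)$. Therefore
$$
L_G=\int n(t)\,dt\ \ge\ L:=3|X^0-Y^0|+\tfrac12\big(|\xi^0|+|\eta^0|\big).
$$

Since $L_G-L\ge0$, the Fourier transform of the Cauchy distribution gives
$$
e^{b_1L}\,W_G^0=\int_{\mathbb R}e^{-iyL}\,W_G^{b_1+iy}\,\frac{b_1\,dy}{\pi(b_1^2+y^2)} .
$$
The function $L$ depends only on the legs. We may thus sum this identity over the graphs in one density, which is an absolutely convergent sum. Taking absolute values and using Lemma 4.2, we obtain
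$$
\int e^{b_1L}\,d|K^{ij}|\le c|z| .
$$
By rotation invariance, the same bound holds with spatial components in place of time components. Hölder's inequality with exponents $b_1/b$ and $b_1/(b_1-b)$ gives the stated weight.

For $G\in\mathcal B^{11}$ we have $L_G\ge2|X^0-Y^0|$, and the same argument applies.

These bounds hold for the sum over $n$ of the norms of the $n$-vertex terms. The $n$-vertex term is a homogeneous polynomial of degree $n$ in $z$, which proves the last assertion. ∎

### 4.2. The light particle

Put $\hat\Sigma(E)=\int e^{E(X^0-Y^0)}d\Sigma$. This matrix is holomorphic and $O(|z|)$ in the strip $|\operatorname{Re}E|<2b$. It is even and symmetric, by invariance under $x\mapsto-x$ and under exchange of the legs. By (3.4) and (4.1),
$$
\hat S(E)^{-1}=\mathbf M^2-E^2-\hat\Sigma(E). \tag{4.3}
$$

**Lemma 4.4.** *There are $m_*=m+O(|z|)$ and $\mathbf y=(1,0,\dots,0)^T+O(|z|)$ such that*
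$$
S=\mathbf y\mathbf y^TC_{m_*}+S_1,\qquad \sup_{|t|<2b}\|e^{tx^0}S_1\|_2\le c .
$$
*These quantities are holomorphic in $z$ and real for physical $z$.*

*Proof.* In the strip, $|M^2-E^2|\ge c^{-1}(1+|E|^2)$, so the heavy block of (4.3) is invertible. Its Schur complement is an even function of the form $m^2-E^2+O(|z|)$. By Rouché's theorem, it has exactly two zeros $\pm m_*$, both simple. Block inversion gives
$$
\hat S(E)=\frac{\mathbf y\mathbf y^T}{m_*^2-E^2}+\hat S_1(E),
$$
where $\hat S_1$ is even, holomorphic in the strip, and bounded by $c(1+|E|^2)^{-1}$. Near $\pm m$, this bound follows from the maximum principle.

By rotation invariance, the Fourier transform of $S_1$ is $\hat S_1(\sqrt{-p\cdot p})$. For $p\in\mathbb C^2$ we have $|\operatorname{Re}\sqrt{-p\cdot p}|\le|\operatorname{Im}p|$. The transform thus extends to $|\operatorname{Im}p|<2b$, where it is bounded by $c(1+|\operatorname{Re}p|^2)^{-1}$. A contour shift and Plancherel's theorem finish the proof. ∎

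In particular, for physical $z$ the restriction of $\rho$ to $[0,4b^2)$ is a single atom at $m_*^2$. The theory contains a light particle of mass $m_*$.

### 4.3. Continuation through the two-particle cut

Let $\mathcal X$ be the direct sum of $\mathbb C^{N+1}$ and the space of continuous functions $f:\mathbb R^2\to\mathbb C^{N+1}\otimes\mathbb C^{N+1}$ with $\sup|f|/w<\infty$. Define $\mathcal Y$ in the same way, using measures with $\int w\,d|\mu|<\infty$. Let $\langle\cdot,\cdot\rangle$ be their bilinear pairing.

Integrating the kernels $K^{ij}$ against $e^{E(X^0-Y^0)}$ gives a block operator $K_E:\mathcal X\to\mathcal Y$. By Theorem 4.3, it is holomorphic for $|\operatorname{Re}E|<3b$ and has norm at most $c|z|$.

A continuous kernel bounded by $cw$ acts by convolution from $\mathcal Y$ to $\mathcal X$. We let it act as zero on the first summand. For imaginary $E$, (4.2) becomes
$$
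\hat\Sigma(E)=\big[K_E(1-R_EK_E)^{-1}\big]^{11},\qquad R_E(\zeta)=\frac12\int e^{EU^0}S(U+\tfrac\zeta2)\otimes S(U-\tfrac\zeta2)\,dU. \tag{4.4}
$$
Define
$$
k=\sqrt{E^2/4-m_*^2},\qquad \chi=\frac1{8kE},
$$
$$
\mathcal N=\{E:\operatorname{dist}(E,J)<r_0\},\qquad \mathcal U=\{E:|\operatorname{Re}E|<3b,\ \operatorname{Im}E>r_0/2\}.
$$
Fix $r_0$ so small that, for all small $z$, we have $2m<\operatorname{Re}E<3b$, $\operatorname{Re}k^2\ge c^{-1}$ and $|\operatorname{Im}k|<\varepsilon/2$ on $\mathcal N$.

**Lemma 4.5.** *For small $|z|$, the kernel $R_E$ extends holomorphically in $(E,z)$ to $E\in\mathcal U\cup\mathcal N$, with $|R_E|\le cw$. On $\mathcal N$,*
$$
R_E(\zeta)=P_E(\zeta)+i\chi\cos(k\zeta^1)\,(\mathbf y\otimes\mathbf y)(\mathbf y\otimes\mathbf y)^T .
$$
*The matrix $P_E(\zeta)$ is symmetric, holomorphic and bounded by $cw(\zeta)$. It is real for real $E$ and physical $z$.*

*Proof.* Insert the decomposition of Lemma 4.4 into (4.4).

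Consider first a term containing $S_1$. Split $\operatorname{Re}E=t_1+t_2$, assigning two thirds to a factor $S_1$ and one third to the other factor. Then
$$
U^0\operatorname{Re}E=t_1\big(U^0+\tfrac{\zeta^0}2\big)+t_2\big(U^0-\tfrac{\zeta^0}2\big)+(t_2-t_1)\tfrac{\zeta^0}2 .
$$
Since $\|e^{tx^0}C_{m_*}\|_2\le c$ for $|t|\le b$, Cauchy–Schwarz bounds this term by $ce^{b|\zeta^0|/2}$ throughout $|\operatorname{Re}E|<3b$. We include all such terms in $P_E$.

The remaining term is $(\mathbf y\otimes\mathbf y)(\mathbf y\otimes\mathbf y)^Tr_E(\zeta)$. Put $h=|\zeta^0|/2$ and $\omega=\sqrt{p^2+m_*^2}$. Using (2.1) and integrating over $U$, we find
$$
r_E(\zeta)=\int_{\mathbb R}\frac{e^{ip|\zeta^1|-2\omega h}}{16\pi\omega^2}\left(\frac{2\sinh Eh}{E}+\frac{e^{Eh}}{2\omega-E}+\frac{e^{-Eh}}{2\omega+E}\right)dp. \tag{4.5}
$$
For $0\le\operatorname{Im}p\le\varepsilon$ and small $z$, we have $\operatorname{Re}\omega^2\ge(\operatorname{Re}p)^2+b^2$, and hence $\operatorname{Re}\omega\ge b$. The exponentials in each term are therefore bounded together by $e^{bh}$. For real $p$ and $E\in\mathcal U$, we have $|2\omega\pm E|\ge r_0/4$, because $\operatorname{Im}\omega=O(|z|)$. This proves the bound on $\mathcal U$.

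For $E\in\mathcal U\cap\mathcal N$ and small $z$, we have $0<\operatorname{Im}k<\varepsilon/2$. Shift the contour to $\operatorname{Im}p=\varepsilon$. The only pole crossed is $p=k$, and it contributes
$$
i\chi e^{ik|\zeta^1|}=i\chi\cos(k\zeta^1)-\chi\sin(k|\zeta^1|).
$$
On the new contour, $|2\omega-E|=4|p^2-k^2|/|2\omega+E|\ge c^{-1}$ for every $E\in\mathcal N$. The shifted integral is thus holomorphic on $\mathcal N$ and bounded by $ce^{bh}$. It is real for real $E$ and $m_*$, by the substitution $p\mapsto-\bar p$. We include it and the sine term in $P_E$. ∎

**Theorem 4.6.** *For small physical $z$, the function $\hat S$ continues meromorphically from $\operatorname{Im}E>0$ to $\mathcal N$, and there*
$$
\hat S(E)^{-1}=\mathbf M^2-E^2-A-\frac{i\chi}{1-i\chi\kappa}\,vv^T . \tag{4.6}
$$
*The symmetric matrix $A$, the vector $v$ and the scalar $\kappa$ are holomorphic in $(E,z)$. They are real for real $E$ and physical $z$. Uniformly on $\mathcal N$,*
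$$
A=-\lambda\nabla^2V(0)+O(|z|^2),\qquad v=-\lambda\nabla\partial_0^2V(0)+O(|z|^2),\qquad \kappa=O(|z|). \tag{4.7}
$$

*Proof.* By Lemma 4.5, the Neumann series in (4.4) continues $\hat\Sigma$ to $\mathcal U\cup\mathcal N$. By the identity theorem, (4.3) holds on the part of this set in the upper half-plane, with $\hat S$ given by the right side of (2.2).

Let $\varphi(\xi)=\cos(k\xi^1)\,\mathbf y\otimes\mathbf y\in\mathcal X$. The kernel $K_E$ is invariant under exchanging the two legs of a pair, so it annihilates $\sin(k\xi^1)\,\mathbf y\otimes\mathbf y$. By the addition formula for the cosine, we may therefore replace $R_E$ in (4.4) by $P_E+i\chi\varphi\langle\varphi,\cdot\rangle$. With $K'=K_E(1-P_EK_E)^{-1}$, the rank-one resolvent formula gives
$$
K_E(1-R_EK_E)^{-1}=K'+\frac{i\chi}{1-i\chi\kappa}\,K'\varphi\,\langle\varphi,K'\,\cdot\rangle,\qquad \kappa=\langle\varphi,K'\varphi\rangle .
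$$

Let $\Pi$ be the reflection $\xi\mapsto-\xi$, acting trivially on the first summand. Exchanging left and right legs gives $K_E^T=K_{-E}$. Invariance under $x\mapsto-x$ gives $K_{-E}=\Pi K_E\Pi$. Since each matrix $P_E(\zeta)$ is symmetric, we also have $P_E^T=\Pi P_E\Pi$. Hence $K'^T=\Pi K'\Pi$.

As $\Pi\varphi=\varphi$, this proves (4.6), with $A=(K')^{11}$ symmetric and $v=(K')^{12}\varphi$. For physical $z$ all vertex factors are real, which gives the reality statement. The one-vertex graphs give (4.7). ∎

## 5. Existence of unstable and stable particles

In this section $\lambda$ is real, small and nonzero, except where holomorphic dependence is used. By A.3 and (4.7), $v\ne0$ on $\mathcal N$.

**Lemma 5.1.** *On $J^2$, the measure $\rho$ consists of finitely many atoms and an absolutely continuous part. Its density has rank one at every point that is not an atom. For $E\in J$, there is an atom at $E^2$ if and only if some $u\ne0$ satisfies*
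$$
(\mathbf M^2-E^2-A)u=0,\qquad v\cdot u=0 . \tag{5.1}
$$
*The solutions of (5.1) form the kernel of (4.6).*

*Proof.* Since $\hat S$ is meromorphic near $J$, Stieltjes inversion shows that the atoms correspond exactly to its real poles. These are the points where (4.6) is singular. Elsewhere $\rho$ has the density
$$
\frac1\pi\operatorname{Im}\hat S=\frac{\chi}{\pi(1+\chi^2\kappa^2)}\,(\hat Sv)(\hat Sv)^* .
$$
If $u$ lies in the kernel of (4.6), multiply by $u^*$ and take the imaginary part. This gives $v\cdot u=0$, and (5.1) follows. The converse is immediate. ∎

**Theorem 5.2.** *Assume A.1–A.3 with $N=1$. For small $\lambda\ne0$, the measure $\rho$ is absolutely continuous on $J^2$. The function $\hat S$ has exactly one pole $E_r$ in $\mathcal N$. It is a resonance, with*
$$
\operatorname{Re}E_r=M+O(\lambda),\qquad -2\operatorname{Im}E_r=\frac{\lambda^2g_1^2}{4M^2\sqrt{M^2-4m^2}}+O(\lambda^3).
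$$

*Proof.* The $00$ entry of (4.6) is bounded away from zero on $\mathcal N$. Its Schur complement has the form
$$
M^2-E^2+\lambda B_{11}+\lambda^2\,\Xi(E,\lambda),
$$
with $\Xi$ bounded and holomorphic. At order $\lambda^2$ only the term $vv^T$ has an imaginary coefficient, so
$$
\operatorname{Im}\Xi(M,0)=-\frac{g_1^2}{4M\sqrt{M^2-4m^2}} .
$$
By Rouché's theorem there is exactly one zero, and it satisfies
$$
E_r^2=M^2+\lambda B_{11}+\lambda^2\,\Xi(M,0)+O(\lambda^3).
$$
Taking imaginary parts gives the width. Lemma 5.1 gives the absolute continuity. ∎

Now let $N=2$, and consider the family
$$
V_\delta=V-\delta\cos\Phi_2 .
$$
It satisfies A.2 and A.3 with the same $g_1,g_2$. To first order, $\delta$ shifts the squared mass of $\Phi_2$ by $\lambda\delta$. With $B$ computed from $V$, put
$$
\delta_0=B_{11}-B_{22}+B_{12}\Big(\frac{g_2}{g_1}-\frac{g_1}{g_2}\Big).
$$

**Theorem 5.3.** *Assume A.1–A.3 with $N=2$, and let $D>0$. There are $\lambda_0>0$ and real-analytic functions*
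$$
\delta_*(\lambda)=\delta_0+O(\lambda),\qquad M_*(\lambda)^2=M^2+\lambda\Big(B_{11}-B_{12}\frac{g_1}{g_2}\Big)+O(\lambda^2)
$$
*such that, for $0<|\lambda|<\lambda_0$ and $|\delta-\delta_0|\le D$, the Wightman theory with interaction $\lambda\,{:}V_\delta{:}$ has the following properties.*

1. *If $\delta=\delta_*(\lambda)$, it contains a stable particle of mass $M_*>2m_*$. The point $M_*^2$ is the only atom of $\rho$ in $J^2$, and $\rho$ has nonzero density on the rest of $J^2$. Moreover,*
$$
\rho(\{M_*^2\})=u_*u_*^T+O(\lambda),\qquad u_*=\frac{(0,g_2,-g_1)^T}{\sqrt{g_1^2+g_2^2}} .
$$
*The function $\hat S$ has one further pole in $\mathcal N$, which is a resonance.*

2. *If $\delta\ne\delta_*(\lambda)$, then $\rho$ is absolutely continuous on $J^2$. The determinant of (4.6) has two zeros in $\mathcal N$, counted with multiplicity, and both are resonances.*

*Proof.* We let $\lambda$ and $\delta$ be complex, with $|\delta-\delta_0|<D+1$ and $\lambda$ small. All estimates below are uniform in these parameters and in $E\in\mathcal N$.

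Put $\Delta=m^2-E^2-A_{00}$, which is bounded away from zero. The first row of (5.1) gives $u_0=(A_{01}u_1+A_{02}u_2)/\Delta$. For $u'=(u_1,u_2)^T$ and $\lambda\neq0$, the remaining equations become
$$
(M^2-E^2+\lambda\tilde B)u'=0,\qquad \tilde g\cdot u'=0, \tag{5.2}
$$
where
$$
\tilde B_{jk}=-\frac1\lambda\Big(A_{jk}+\frac{A_{j0}A_{0k}}\Delta\Big),\qquad \tilde g_j=-\frac1\lambda\Big(v_j+\frac{v_0A_{0j}}\Delta\Big).
$$
By (4.7), these functions are holomorphic also at $\lambda=0$, and
$$
\tilde B=B+\operatorname{diag}(0,\delta)+O(\lambda),\qquad \tilde g=g+O(\lambda).
$$

We reduce the $3\times2$ system (5.2) to two scalar equations, as in [20, §4.3]. By A.3, $\tilde g_1\tilde g_2\ne0$, so $u'$ must be a multiple of $(\tilde g_2,-\tilde g_1)^T$. A nonzero solution therefore exists if and only if
$$
E^2=M^2+\lambda f_1\qquad\text{and}\qquad f_1=f_2, \tag{5.3}
$$
where
$$
f_1=\tilde B_{11}-\tilde B_{12}\frac{\tilde g_1}{\tilde g_2},\qquad f_2=\tilde B_{22}-\tilde B_{12}\frac{\tilde g_2}{\tilde g_1}.
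$$

Since $f_1$ is bounded, Rouché's theorem shows that the first equation has a unique solution $E(\lambda,\delta)=M+O(\lambda)$ in $\mathcal N$. This zero is simple, hence holomorphic in $(\lambda,\delta)$. After substitution, the second equation reads
$$
\delta-\delta_0+O(\lambda)=0,
$$
with a holomorphic remainder. By Rouché's theorem again, it has a unique solution $\delta_*(\lambda)$, holomorphic in $\lambda$. Set $M_*=E(\lambda,\delta_*(\lambda))$.

All functions in (5.3) are real for real arguments. By uniqueness, $\delta_*$ and $M_*$ are real for real $\lambda$. For small $\lambda$, we have $M_*\in J$ and $M_*>2m_*$. Lemma 5.1 now gives the assertions on the existence and absence of atoms, and on the density.

To find the weight of the atom, regard (4.6) as a function $H(s)$ of $s=E^2$. The kernel of $H(M_*^2)$ is spanned by a real unit vector $u=u_*+O(\lambda)$. The polar part of the identity $H\hat S=I$ shows that $\rho(\{M_*^2\})=t\,uu^T$ for some $t>0$. Its constant term gives
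$$
-t\,u^TH'(M_*^2)\,u=1 .
$$
By Cauchy's estimate, $H'(M_*^2)=-I+O(\lambda)$. Hence $t=1+O(\lambda)$. Since the kernel is one-dimensional and $u^TH'u\ne0$, the zero of $\det H$ at $M_*^2$ is simple.

Finally, $\det H=(m^2-E^2)(M^2-E^2)^2+O(\lambda)$ has exactly two zeros in $\mathcal N$, both near $M$. None lies in the upper half-plane, where $H$ has the inverse (2.2). We have just found all the real zeros. The remaining ones are therefore resonances. ∎

## 6. An explicit example

Take $m=1$, $M=5/2$ and
$$
V=\sin^3\frac{\Phi_0}2+\sin^2\frac{\Phi_0}2\Big(\sin\frac{\Phi_1}2+\sin\frac{\Phi_2}2\Big)+\sin^3\frac{\Phi_1}2 .
$$
Here $\beta^2=9/4$, $g_1=g_2=1/4$ and $B=0$. Theorem 5.3 gives a stable particle of mass $5/2+O(\lambda^2)$ at some $\delta_*=O(\lambda)$. To leading order, it is created by $(\Phi_1-\Phi_2)/\sqrt2$. We check that neither a symmetry of the fields nor a decoupling of them explains its stability.

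**Proposition 6.1.** *Let $|\delta|\le1$, and let $\lambda\ne0$ be small. The only affine map $\Phi\mapsto L\Phi+d$ that preserves $\nu$ is the identity. Also, there is no projection $P\ne0,I$ for which $P\Phi$ and $(I-P)\Phi$ are independent.*

*Proof.* By (4.3), $-E^2\hat S(E)\to I$ as $E\to i\infty$, and $\hat S(0)=\mathbf M^{-2}+O(\lambda)$. By (3.3), the truncated three-point function, integrated over two of its points, is
$$
-\lambda\,(\mathbf M^{-2})^{\otimes3}\,\nabla^3V(0)+O(\lambda^2). \tag{6.1}
$$
The cubic form of $\nabla^3V(0)$ is a nonzero multiple of
$$
p(\Phi)=\Phi_0^3+\Phi_0^2(\Phi_1+\Phi_2)+\Phi_1^3 .
$$

The linear part $L$ of a symmetry satisfies $L\hat SL^T=\hat S$. It is therefore orthogonal, commutes with $\hat S(0)$ and preserves (6.1). If $L\ne I$, some power of $L$ is at distance at least 1 from $I$. Suppose such symmetries exist along a sequence $\lambda\to0$. Compactness gives an orthogonal $L\ne I$ that commutes with $\mathbf M$ and preserves $p$. Thus $L$ acts separately on $\Phi_0$ and on $(\Phi_1,\Phi_2)$. The three terms of $p$ force it to fix $\Phi_0$, $\Phi_1+\Phi_2$ and $\Phi_1$, a contradiction. So $L=I$, and comparing means gives $d=0$.

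If $P\Phi$ and $(I-P)\Phi$ are independent, then $P\hat S(I-P)^T=0$. So $P$ is an orthogonal projection commuting with $\hat S(0)$, and (6.1) has no mixed components. Along a sequence $\lambda\to0$, we obtain a nontrivial orthogonal splitting that commutes with $\mathbf M$ and for which $p$ has no mixed terms. One summand contains $(1,0,0)$. The term $\Phi_0^2(\Phi_1+\Phi_2)$ forces the other to be spanned by $(0,1,-1)$. Then $\Phi_1^3$ has mixed terms, a contradiction. ∎

The proof uses only the cubic Taylor term of $V$. It therefore applies to every interaction satisfying A.2 with the same cubic term.

## 7. Discussion and conclusion

In these models, a single heavy particle coupled to pairs of light ones becomes a resonance. With two heavy fields, tuning one real parameter makes one particle exactly stable, whatever the remaining couplings are. One parameter suffices because the imaginary part of (4.6) has rank one and the vector $v$ is real.

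The results have three limitations.

- **Nonlinear symmetries.** Proposition 6.1 concerns affine transformations of the fields. We do not classify symmetries that might act nonlinearly.
- **Composite fields.** The statements on the absence of stable particles concern the two-point functions of the fields $\Phi_j$. The existence statement needs no such qualification, since an atom of $\rho$ gives an eigenvalue of the mass operator.
- **Other models.** For $M>3m$, three-particle states give a continuum of decay channels, and the rank-one structure is lost. We expect Theorem 5.3 to hold for multicomponent $P(\phi)_2$ theories. Their perturbation series diverge, so Theorem 4.3 would need a different proof, for example by the cluster expansions of [7, 11, 16].
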